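\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Escape of entropy beyond countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the free energy that a sequence of invariant measures can lose in the limit, for an arbitrary continuous map of a Polish space and an upper semi-continuous potential. The bound involves the escaping mass, a topological pressure at infinity and the tail entropy. It extends to every subshift an inequality proved by Iommi, Todd and Velozo for countable Markov shifts. On a countable Markov shift we find the optimal bound, at every invariant measure, for every uniformly continuous potential of finite pressure. We show that this optimal form is false for continuous potentials and for non-Markov subshifts. Applications to equilibrium states, suspension flows and homogeneous spaces are given.
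\end{abstract}

\maketitle

\section{Introduction}

On a non-compact phase space a sequence of invariant probability measures may lose mass in the limit, and the lost mass may take entropy with it. Iommi, Todd and Velozo \cite[Theorem 1.1]{itv} measured this effect on a transitive countable Markov shift (CMS) of finite entropy. They proved that if $(\mu_n)_n$ converges on cylinders to a measure $\mu$ of total mass $|\mu|$, then
\begin{equation}\label{eq:itv}
\limsup_{n\to\infty}h_{\mu_n}(\sigma)\le |\mu|h_{\mu/|\mu|}(\sigma)+(1-|\mu|)\delta_\infty,
\end{equation}
where $\delta_\infty$ is the entropy at infinity of the shift. In this paper we show that an inequality of this form needs no Markov structure, transitivity or local compactness. We also find its optimal form for potentials on CMS.

Let $T$ be a continuous map of a Polish space $X$. Fix a continuous function $V:X\to[0,\infty)$ and put $B_q:=\{V\le q\}$. We say that $(\mu_n)_n$ \emph{converges locally} to a Borel measure $\mu$ if $\int f\,d\mu_n\to\int f\,d\mu$ for every bounded continuous $f$ vanishing outside some $B_q$. If $V$ is proper this is vague convergence. On a shift space with $V(x)=x_0$ it is convergence on cylinders. For a finite invariant measure $\mu$ and a potential $\phi:X\to\R$ we write
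\[
h(\mu):=|\mu|h_{\mu/|\mu|}(T),\qquad F_\phi(\mu):=h(\mu)+\int\phi\,d\mu,
\]
with $h(0):=0$. We say that the \emph{free energy} $F_\phi(\mu)$ is \emph{defined} if $\phi^-\in L^1(\mu)$, or if $\phi^+\in L^1(\mu)$ and $h(\mu)<\infty$. We use the conventions $0\cdot(-\infty)=0$ and $\sup\emptyset=-\infty$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a continuous map of a Polish space, $\phi$ an upper semi-continuous potential, and $\U$ an open cover with $\Delta_\infty(\phi,\U)<\infty$ and $h^*(\U)<\infty$. Let $(\mu_n)_n$ be invariant probability measures converging locally to $\mu$. If the free energies of these measures are defined, then
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}F_\phi(\mu_n)\le F_\phi(\mu)+(1-|\mu|)\Delta_\infty(\phi,\U)+h^*(\U).
\end{equation}
\end{theorem}

We now define the two constants. Let $S_n\phi:=\sum_{i<n}\phi\circ T^i$, and let $\U^n$ be the family of sets $\bigcap_{i=0}^{n-1}T^{-i}U_i$ with $U_i\in\U$.

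\begin{definition}\label{def:delta}
For $n\ge1$ and $q,r\ge0$ let
\[
\Gamma_n(q,r):=\{x\in B_r\cap T^{-n}B_r: T^ix\notin B_q\text{ for }0<i<n\}.
\]
Let $Z_n(q,r)$ be the infimum of $\sum_W\exp(\sup_WS_n\phi)$ over the countable covers of $\Gamma_n(q,r)$ by non-empty sets $W$, each contained in a member of $\U^n$. Put
\[
\Delta(q):=\inf\Big\{s\in\R:\sum_{n\ge1}e^{-sn}Z_n(q,r)<\infty\text{ for every }r\Big\}.
\]
This is non-increasing in $q$. The \emph{topological pressure at infinity} is $\Delta_\infty(\phi,\U):=\inf_q\Delta(q)$.
\end{definition}

\begin{definition}\label{def:tail}
Fix a compatible metric $d$ and let $d_n(x,y):=\max_{0\le i<n}d(T^ix,T^iy)$. Let $N_n(K,\rho)$ be the least number of $d_n$-balls of radius $\rho$ covering $K$. The \emph{tail entropy} of $\U$ is
\[
h^*(\U):=\sup_K\sup_{\rho>0}\limsup_{n\to\infty}\frac1n\log N_n(K,\rho),
\]
where $K$ ranges over the non-empty compact subsets of sets $\bigcap_{i\in I}T^{-i}U_i$ with $U_i\in\U$. Here $I=\Z$ if $T$ is a homeomorphism, and $I=\N_0$ otherwise.
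\end{definition}

On any subshift over a countable alphabet, the cover by cylinders of length one has zero tail entropy. For $\phi=0$ on a transitive CMS of finite entropy its pressure at infinity is $\delta_\infty$ (Remark \ref{rem:vp}). Thus Theorem \ref{thm:main} contains \eqref{eq:itv} and extends it to all subshifts. For compact $X$ and $\phi=0$ it reduces to the classical bound of Bowen \cite{bo} and Misiurewicz \cite{mi}.

The best constant one could hope for in \eqref{eq:main} is the one forced by the case $\mu=0$. Define the \emph{pressure} and the \emph{measure theoretic pressure at infinity} by
\[
P(\phi):=\sup_\mu F_\phi(\mu),\qquad P_\infty(\phi):=\sup_{(\mu_n)_n\to0}\limsup_{n\to\infty}F_\phi(\mu_n),
\]
where all the measures are invariant probabilities for which $\phi^-$ is integrable. On CMS we obtain this constant for the following class of potentials.

\begin{definition}
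A continuous potential $\phi$ on a CMS is \emph{tempered}, of order $k\ge1$, if the numbers
\[
D_n:=\sup\{|S_n\phi(x)-S_n\phi(y)|:x_i=y_i\text{ for }0\le i<n+k\}
\]
are finite and $D_n/n\to0$.
\end{definition}

Let $\operatorname{var}_j\phi$ be the largest oscillation of $\phi$ on a cylinder of length $j$. Then $D_n\le\sum_{j=k+1}^{n+k}\operatorname{var}_j\phi$. So every uniformly continuous potential is tempered, and it is of order one if $\operatorname{var}_2\phi<\infty$.

A limit of measures with bounded free energy can have infinite entropy and $\int\phi\,d\mu=-\infty$. For a tempered potential of finite pressure we extend $F_\phi$ to \emph{all} finite invariant measures by an explicit formula (Definition \ref{def:F}). The extension is used in our second main result.

\begin{theorem}\label{thm:cms}
Let $(\Sigma,\sigma)$ be a CMS with a periodic point, $\phi$ a tempered potential with $P(\phi)<\infty$, and $\mu$ an invariant measure with $|\mu|\le1$.
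\begin{enumerate}
\item If invariant probability measures $(\mu_n)_n$ converge on cylinders to $\mu$, then
\begin{equation}\label{eq:cms}
\limsup_{n\to\infty}F_\phi(\mu_n)\le F_\phi(\mu)+(1-|\mu|)P_\infty(\phi).
\end{equation}
\item If the right hand side of \eqref{eq:cms} is finite, it is the limit of $F_\phi(\mu_n)$ along some such sequence of compactly supported measures. These can be chosen ergodic if $\Sigma$ is transitive.
\item With $f$ ranging over the finite linear combinations of characteristic functions of cylinders,
\[
F_\phi(\mu)+(1-|\mu|)P_\infty(\phi)=\inf_f\Big\{P(\phi+f)-\int f\,d\mu\Big\}.
\]
\end{enumerate}
\end{theorem}

Finite pressure is necessary, by the argument of \cite[Remark 8.2]{itv}. It is natural to ask whether \eqref{eq:cms} holds for every continuous potential, or on every subshift. Both answers are negative.

\begin{theorem}\label{thm:ex}
There is a transitive, locally compact CMS of finite entropy which carries:
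\begin{enumerate}
\item a bounded continuous potential and a sequence of measures for which \eqref{eq:cms} fails and \eqref{eq:main} is an equality;
\item a continuous potential of finite pressure whose free energy is not weak$^*$ upper semi-continuous on invariant probability measures.
\end{enumerate}
There is also a locally compact subshift with $P(0)<\infty$ on which \eqref{eq:cms} fails for $\phi=0$.
\end{theorem}

Inequalities like \eqref{eq:itv} originate in homogeneous dynamics \cite{elmv,ek,ekp}. For geodesic flows in negative curvature they were developed in \cite{rv,ve1,gnst}. The abstract result closest to Theorem \ref{thm:main} that we know of is in \cite[Section 4]{ve1}. It concerns Lipschitz homeomorphisms of manifolds satisfying a simplified entropy inequality. For CMS, the entropy at infinity was studied in \cite{ru,bu}, convergence on cylinders in \cite{iv}, and the pressure at infinity in \cite{rs,ve2}.

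The strongest earlier form of \eqref{eq:cms} is due to Velozo \cite[Theorem 1.3]{ve2}, who also showed that it is sharp. He assumes that $\Sigma$ is transitive, that $\phi$ is uniformly continuous with $\operatorname{var}_2\phi<\infty$, and that $\int\phi\,d\mu>-\infty$. He further assumes that the integrals $\int\phi\,d\mu_n$ are bounded below, or that $P(t\phi)<\infty$ for some $t\in[0,1)$. Theorem \ref{thm:cms} relaxes the regularity and removes the other assumptions. A version of part (c), for probability measures which integrate $\phi$, was proved by Iommi and Velozo \cite[Theorem 1.4]{iv2} when $\sup\phi<\infty$ and $P(t\phi)<\infty$ for some $t\in[0,1)$. See \cite{irv} for its use in large deviations.

The proof in \cite{itv} covers the atoms of a finite partition by dynamical balls, and then approximates by ergodic measures. We instead induce on $B_q$, where no mass is lost, and express the induced free energy as minus a relative entropy. The tools are classical: lower semi-continuity of relative entropy \cite{dv}, the Jacobian of an invariant measure \cite{le,bs}, partitions adapted to return times \cite{ma}, and Bowen's estimate \cite{bo}. Upper semi-continuity at ergodic measures was obtained earlier in \cite{itv0}. The device of penalising visits to $B_q$ is taken from \cite[Section 7]{itv} and \cite{ve2}.

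In Section \ref{sec:app} we apply these results to equilibrium states, to suspension flows, and to translations on arbitrary homogeneous spaces.

\section{Preliminaries}

\subsection{Local convergence}\label{sec:conv}

Denote by $\M(X,T)$ and $\M_{\le1}(X,T)$ the invariant probability and sub-probability measures. Suppose that a sequence $(\mu_n)_n$ in $\M_{\le1}(X,T)$ converges locally to $\mu$. A non-negative lower semi-continuous function $f$ is an increasing limit of test functions, so
\begin{equation}\label{eq:lsc}
\int f\,d\mu\le\liminf_{n\to\infty}\int f\,d\mu_n.
\end{equation}
Approximating $1_{B_q}$ from above as well, we get $\mu_n(B_q)\to\mu(B_q)$ whenever $\mu\{V=q\}=0$. By \eqref{eq:lsc} we have $|\mu|\le1$, and $\int f\circ T\,d\mu\le\int f\,d\mu$ for every non-negative test function. Hence $T_*\mu\le\mu$. The two measures have the same mass, so $\mu$ is invariant.

A \emph{subshift} is a closed subset of $\N^{\N_0}$ which is mapped into itself by the shift $\sigma$. A CMS is the subshift of one-sided paths in a directed graph on $\N$. The cylinder of sequences beginning with a word $u$ is denoted by $[u]$. On a subshift we always take $V(x)=x_0$ and $\U=\{[a]:a\in\N\}$, so that $h^*(\U)=0$. Every open set is a countable disjoint union of cylinders. By the Portmanteau theorem on each $B_q$, local convergence is therefore equivalent to \emph{convergence on cylinders}, that is, $\mu_n([u])\to\mu([u])$ for every word $u$.

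\subsection{Entropy and first return maps}

We refer to \cite{do} for standard entropy theory. The function $h$ is additive and positively homogeneous, and it respects the ergodic decomposition. Given a Borel set $A$, let $R=R_A$ be the first return time to $A$, let $T_A:=T^R$, and put $Y_A:=\bigcup_{n\ge0}T^{-n}A$. For a finite invariant measure $\mu$, the set $Y_A$ is invariant mod $0$ and $\mu|_A$ is $T_A$-invariant. Kac's formula states that
\[
\int_AS_Rf\,d\mu=\int_{Y_A}f\,d\mu
\]
if $f^+$ or $f^-$ is integrable. In our normalisation, Abramov's formula \cite{ab} states that the entropy of $\mu|_A$ for $T_A$ is $h(\mu|_{Y_A})$.

We also use the following consequence of the Abramov--Rokhlin formula \cite{ar}. Consider an invertible system, an invariant $\sigma$-algebra $\A$ whose factor has entropy $h(\A)$, and a finite partition $\beta$. With $\beta^n:=\bigvee_{i<n}T^{-i}\beta$,
\begin{equation}\label{eq:ar}
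h_\mu(T,\beta)\le h(\A)+\lim_{n\to\infty}\frac1nH_\mu(\beta^n\mid\A).
\end{equation}

\subsection{Relative entropy}

Let $E$ be a countable set and let $\omega:E\to(0,\infty)$ satisfy $\Omega:=\sum_e\omega(e)<\infty$. For a finite shift-invariant measure $\nu$ on $E^{\N_0}$, let $g_\nu(z)$ be the conditional probability of $z_0$ given $z_1,z_2,\dots$. It is positive almost everywhere, and for $f\ge0$,
\begin{equation}\label{eq:g}
\int f\,d\nu=\int\sum_{e}g_\nu(ez)f(ez)\,d\nu(z).
\end{equation}
Define
\[
K(\nu):=\int\log\frac{\omega(z_0)}{g_\nu(z)}\,d\nu(z).
\]
The next lemma is standard; compare \cite{dv,le}.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item The integrand has integrable positive part, and $K(\nu)\le|\nu|\log\Omega$. With $f$ ranging over the bounded continuous functions,
\begin{equation}\label{eq:dv}
K(\nu)=\inf_f\Big\{\int\sum_e\omega(e)e^{f(ez)}\,d\nu(z)-\int f\,d\nu-|\nu|\Big\}.
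\end{equation}
In particular, $K$ is weak$^*$ upper semi-continuous.
\item We have $-\int\log g_\nu\,d\nu\le h(\nu)$, with equality if $\int\log\omega(z_0)\,d\nu>-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $\nu$ has density $u=g_\nu/\omega$ with respect to the finite measure $m=\omega\otimes\nu$ on $E\times E^{\N_0}$. Hence $\int u^{-1}d\nu\le\Omega|\nu|$, and the first two claims follow from Jensen's inequality. We have $K(\nu)=-\int u\log u\,dm$ and $u\log u=\sup_t(tu-e^t+u)$. This gives `$\le$' in \eqref{eq:dv}. Equality follows by approximating truncations of $\log u$ by bounded continuous functions. The expression in braces is continuous in $\nu$, which proves (a).

For (b) we may assume $|\nu|=1$. Let $\eta$ be the partition by the first coordinate and $\mathcal B$ the Borel $\sigma$-algebra. Then $-\int\log g_\nu\,d\nu=H_\nu(\eta\mid\sigma^{-1}\mathcal B)$. Each finite partition $\eta'$ coarser than $\eta$ satisfies $H_\nu(\eta'\mid\sigma^{-1}\mathcal B)\le h_\nu(\sigma,\eta')\le h(\nu)$. Letting $\eta'$ increase to $\eta$ gives the inequality. If $\int\log\omega\,d\nu>-\infty$, then $H_\nu(\eta)\le\log\Omega-\int\log\omega\,d\nu<\infty$, and equality is the Kolmogorov--Sinai theorem.
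\end{proof}

\section{Bowen's entropy inequality}

In this section we adapt \cite[Theorem 3.5]{bo} to non-compact spaces and countable partitions. Let $\mu\in\M(X,T)$, and let $p:(\hat X,\hat\mu,\hat T)\to(X,\mu,T)$ be the natural extension.

\begin{lemma}\label{lem:bowen}
Let $\alpha$ be a countable measurable partition of $\hat X$, mod $0$, each of whose atoms projects into a member of $\U$. If $\A=\bigvee_{i\in\Z}\hat T^{-i}\alpha$, then $h(\mu)\le h(\A)+h^*(\U)$.
\end{lemma}

\begin{proof}
Let $\beta_0$ be a Borel partition of $X$ with $l$ atoms, and let $\epsilon>0$. Choose a compact subset of each atom, say $C_1,\dots,C_l$, so that the complement $C_0$ of their union has measure less than $\epsilon$. Put $\beta=\{C_0,\dots,C_l\}$ and $\gamma=\{C_0,X\setminus C_0\}$. Then $h_\mu(T,\beta_0)\le h_\mu(T,\beta)+\epsilon\log l$. Let $2\rho>0$ be smaller than the distance between any two of $C_1,\dots,C_l$. The intersection of a $d_n$-ball of radius $\rho$ with an atom of $\gamma^n$ lies in a single atom of $\beta^n$.

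Let $\mu_y$, for $y\in\hat X$, be the projections to $X$ of the conditional measures of $\hat\mu$ given $\A$. By \eqref{eq:ar},
\[
h_\mu(T,\beta)\le h(\A)+H_\mu(\gamma)+\limsup_{n\to\infty}\int\frac1nH_{\mu_y}(\beta^n\mid\gamma^n)\,d\hat\mu(y).
\]
Almost every $\mu_y$ is carried by a set $\bigcap_{i\in I}T^{-i}U_i$ as in Definition \ref{def:tail}. Given $\delta>0$, choose a compact subset $C$ of this set with $\mu_y(C)>1-\delta$. Conditioning further on $\{C,X\setminus C\}$ gives
\[
H_{\mu_y}(\beta^n\mid\gamma^n)\le\log2+\log N_n(C,\rho)+\delta n\log(l+1).
\]
Since $\delta$ is arbitrary, the integrand has upper limit at most $h^*(\U)$. It is bounded by $\log(l+1)$, so Fatou's lemma gives
\[
h_\mu(T,\beta_0)\le h(\A)+h^*(\U)+H_\mu(\gamma)+\epsilon\log l.
\]
The last two terms tend to zero with $\epsilon$.
\end{proof}

\section{Main inequality for induced systems}

In this section we construct an upper semi-continuous functional which controls the free energy of the orbits that visit a given set. Fix $\phi$ and $\U$ as in Theorem \ref{thm:main}; the finiteness of $\Delta_\infty$ is not needed here.

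\begin{definition}\label{def:ad}
Let $A$ be a Borel set and $s\in\R$. An \emph{$s$-adapted partition} of $A$ is a countable Borel partition $\xi$ of $\{x\in A:R(x)<\infty\}$, together with weights $\omega(e)>0$ of finite sum $\Omega$, such that for each $e\in\xi$:
\begin{enumerate}
\item $R$ has a constant value $n(e)$ on $e$;
\item $e$ is contained in a member of $\U^{n(e)}$;
\item the function $\Theta:=\log\omega(e)+sn(e)-S_{n(e)}\phi$ is non-negative on $e$.
\end{enumerate}
\end{definition}

Let $\pi(x)\in\xi^{\N_0}$ be the itinerary of $x\in A$ under $T_A$. For a finite invariant measure $\mu$ put $\nu:=\pi_*(\mu|_A)$ and
\begin{equation}\label{eq:J}
J(\mu):=K(\nu)-\int_A\Theta\,d\mu=\int_A\big(S_R\phi-sR-\log g_\nu\circ\pi\big)\,d\mu.
\end{equation}
By Lemma \ref{lem:K}, the last integrand has integrable positive part and
\begin{equation}\label{eq:Jb}
J(\mu)\le K(\nu)\le\mu(A)\log\Omega.
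\end{equation}

\begin{proposition}\label{prop:comp}
Write $Y=Y_A$.
\begin{enumerate}
\item If $F_\phi(\mu)$ is defined, then $J(\mu)+s\mu(Y)\le F_\phi(\mu|_Y)$.
\item If $\phi^-\in L^1(\mu)$, then $F_\phi(\mu|_Y)\le J(\mu)+(s+h^*(\U))\mu(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\mu=\mu|_Y$ is a probability measure. In the natural extension, consider the tower partition
\[
\alpha=\{\hat T^jp^{-1}e:e\in\xi,\ 0\le j<n(e)\}.
\]
It satisfies the hypothesis of Lemma \ref{lem:bowen}, by Definition \ref{def:ad}(b). The factor $\A$ it generates contains $p^{-1}A$, and the first return map of this factor to $p^{-1}A$ is the natural extension of $(\xi^{\N_0},\nu)$. Abramov's formula gives $h(\A)=h(\nu)$. Therefore
\begin{equation}\label{eq:hh}
h(\nu)\le h(\mu)\le h(\nu)+h^*(\U).
\end{equation}

By Kac's formula, $\int_A(S_R\phi-sR)\,d\mu=\int\phi\,d\mu-s$, and the integrand is at most $\log\Omega$. If $\phi^-\in L^1(\mu)$, this integral is finite. Otherwise $h(\mu)<\infty$, and $\log g_\nu$ is integrable by Lemma \ref{lem:K}(b). In both cases we may split \eqref{eq:J} to get
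\[
J(\mu)+s=\int\phi\,d\mu-\int\log g_\nu\,d\nu.
\]
Part (a) follows from Lemma \ref{lem:K}(b) and \eqref{eq:hh}. In case (b) we have $\int\log\omega\,d\nu\ge\int\phi\,d\mu-s>-\infty$. Hence $-\int\log g_\nu\,d\nu=h(\nu)$, and we use \eqref{eq:hh} again.
\end{proof}

\begin{proposition}\label{prop:usc}
Let $(\mu_n)_n$ in $\M_{\le1}(X,T)$ converge locally to $\mu$. Suppose that $\mu_n(A)\to\mu(A)$, and that $\mu$-almost every point of $A$ is interior to an atom of $\xi$. Then $\limsup_nJ(\mu_n)\le J(\mu)$.
\end{proposition}

\begin{proof}
Let $\nu_n=\pi_*(\mu_n|_A)$ and let $C=[e_0,\dots,e_j]$ be a cylinder of $\xi^{\N_0}$. For every finite invariant measure, $\pi^{-1}C$ agrees mod $0$ with
\[
e_0\cap T^{-n(e_0)}e_1\cap\dots\cap T^{-n(e_0)-\dots-n(e_{j-1})}e_j.
\]
Since $T$ is continuous and $\mu$ is invariant, this set has the same $\mu$-measure as its interior. So \eqref{eq:lsc} gives $\liminf_n\nu_n(C)\ge\nu(C)$, and the same inequality follows for every open subset of $\xi^{\N_0}$. As $|\nu_n|\to|\nu|$, the Portmanteau theorem shows that $\nu_n\to\nu$ weak$^*$. By Lemma \ref{lem:K}, $\limsup_nK(\nu_n)\le K(\nu)$.

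The function equal to $\Theta$ on the interiors of the atoms, and to zero elsewhere, is non-negative and lower semi-continuous on $X$. It equals $\Theta1_A$ at $\mu$-almost every point. By \eqref{eq:lsc}, $\liminf_n\int_A\Theta\,d\mu_n\ge\int_A\Theta\,d\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Write $h^*=h^*(\U)$ and fix $s>\Delta_\infty(\phi,\U)$. Take $q$ such that $\Delta(q)<s$ and $\mu\{V=q\}=0$; there are arbitrarily large such $q$. For each $r$, Definition \ref{def:delta} provides countable covers $\W_n(r)$ of $\Gamma_n(q,r)$, by subsets of members of $\U^n$, such that
\begin{equation}\label{eq:Om}
\Omega_r:=\sum_{n\ge1}\sum_{W\in\W_n(r)}\exp\Big(\sup_WS_n\phi-sn\Big)<\infty.
\end{equation}
We may assume that the sets $W$ are open. Indeed, if $W\subset U\in\U^n$, we can replace $W$ by the open set $U\cap\{S_n\phi<\sup_WS_n\phi+1\}$. We first deal with the measures that do not see $B_q$.

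\begin{lemma}\label{lem:out}
If $m$ is a finite invariant measure with $m(B_q)=0$ and $\phi^-\in L^1(m)$, then $F_\phi(m)\le(s+h^*)|m|$.
\end{lemma}

\begin{proof}
By the ergodic decomposition we may assume that $m$ is an ergodic probability measure. Choose $r$ with $m(B_r)>0$.

If $m$ has an atom, it is carried by the orbit of a point $x\in B_r$ of some period $l$. Then $x\in\Gamma_{jl}(q,r)$ for every $j\ge1$, and \eqref{eq:Om} forces $F_\phi(m)=\int\phi\,dm<s$.

Otherwise there are Borel sets $A\subset B_r$ of arbitrarily small positive measure whose points never visit $B_q$. For such a set, $\{x\in A:R_A(x)=n\}\subset\Gamma_n(q,r)$. Assign each of these points to the first member of $\W_n(r)$ containing it, and use the summands of \eqref{eq:Om} as weights. This gives an $s$-adapted partition of $A$ with $\Omega\le\Omega_r$. Since $m(Y_A)=1$, Proposition \ref{prop:comp}(b) and \eqref{eq:Jb} give
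\[
F_\phi(m)\le s+h^*+m(A)\log\Omega_r.
\]
Now let $m(A)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=B_q$ and $Y=Y_A$, so that $\{x\in A:R(x)=n\}=\Gamma_n(q,q)$. Cover this set by a sequence of open balls with $\mu$-null boundary, and for each ball fix a member of $\W_n(q)$ containing it. Assign each $x\in\Gamma_n(q,q)$ to the member attached to the first ball that contains $x$. With the summands of \eqref{eq:Om} as weights, this defines an $s$-adapted partition $\xi$ of $A$.

For $\mu$-almost every $x\in A$ the return time is finite, $V(T^ix)\ne q$ for all $i\ge0$, and $x$ lies on the boundary of none of the balls. Such a point is interior to its atom. Also $\mu_n(A)\to\mu(A)$, so Proposition \ref{prop:usc} applies.

Let $m$ be a finite invariant measure with $\phi^-\in L^1(m)$. Apply Proposition \ref{prop:comp}(b) to $m|_Y$ and Lemma \ref{lem:out} to $m|_{X\setminus Y}$. Adding the two bounds,
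\begin{equation}\label{eq:up}
F_\phi(m)\le J(m)+(s+h^*)|m|.
\end{equation}
This remains true whenever $F_\phi(m)$ is defined, since in the remaining case $F_\phi(m)=-\infty$. In particular $F_\phi(\mu)<\infty$. Now \eqref{eq:up}, Proposition \ref{prop:usc} and Proposition \ref{prop:comp}(a) give
\[
\limsup_{n\to\infty}F_\phi(\mu_n)\le J(\mu)+s+h^*\le h(\mu)+\int_Y\phi\,d\mu+(1-\mu(Y))s+h^*.
\]
As $q\to\infty$ the sets $Y$ increase to $X$, so the right hand side tends to $F_\phi(\mu)+(1-|\mu|)s+h^*$. Finally let $s$ decrease to $\Delta_\infty(\phi,\U)$.
\end{proof}

\section{The sharp inequality for countable Markov shifts}\label{sec:cms}

In this section we prove Theorem \ref{thm:cms}. By Poincar\'e recurrence, an edge which lies on no cycle is null for every finite invariant measure. We delete all such edges, so that every admissible word lies in a strongly connected component of the graph.

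Let $\phi$ be tempered of order $k$. Let $\M_c$ be the set of compactly supported invariant probability measures, and put $P:=\sup_{\M_c}F_\phi\le P(\phi)$. We assume only that $P<\infty$; we will see that $P=P(\phi)$.

Below, $A$ and $A'$ denote finite unions of cylinders of length $k$. Let $\W_n(A)$ be the set of admissible words $w$ of length $n+k$ with $[w]\subset A\cap\sigma^{-n}A$. For $s\in\R$ and $w\in\W_n(A)$ put $\omega(w):=\exp(\sup_{[w]}S_n\phi-sn)$.

\begin{lemma}\label{lem:loops}
If $s>P$, then $\Omega_A:=\sum_{n\ge1}\sum_{w\in\W_n(A)}\omega(w)<\infty$.
\end{lemma}

\begin{proof}
It suffices to treat the words beginning with $a$ and ending with $b$, where $a$ and $b$ are fixed words of length $k$. If there are any, there is a word $c$ such that $bca$ is admissible. Let $l$ be the length of $bc$. Since $D_l<\infty$, we have $S_l\phi\ge-C$ on $[bca]$ for some constant $C$.

Take a finite non-empty set of such words in $\W_n(A)$, and let $Z$ be the sum of $\exp(\sup_{[w]}S_n\phi)$ over it. Form the sequence $w_1cw_2c\dots$, choosing the $w_i$ independently with probabilities $p_w=Z^{-1}\exp(\sup_{[w]}S_n\phi)$. Its law is $\sigma^{n+l}$-invariant. Averaging over $n+l$ shifts gives $m\in\M_c$ with
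\[
(n+l)F_\phi(m)\ge\sum_wp_w\Big(-\log p_w+\sup_{[w]}S_n\phi\Big)-D_n-C=\log Z-D_n-C.
\]
Thus $Z\le\exp((n+l)P+D_n+C)$ for every such finite set. The lemma follows because $D_n=o(n)$.
\end{proof}

For $s>P$, the cylinders $[w]$ with $w\in\W_n(A)$ on which $R_A=n$ therefore form an $s$-adapted partition $\xi$ of $A$. Its atoms are open.

Let $\mu$ be any finite invariant measure, and let $g_\mu(x)$ be the conditional probability of $x_0$ given $x_1,x_2,\dots$. Put $g^{(n)}:=\prod_{i<n}g_\mu\circ\sigma^i$. Write $w\in\W_n(A)$ as $w=ub$, where $b$ has length $k$. Iterating \eqref{eq:g}, we get for $f\ge0$
\begin{equation}\label{eq:gn}
\int_{[w]}f\,d\mu=\int_{[b]}g^{(n)}(uy)f(uy)\,d\mu(y),
\end{equation}
where $g^{(n)}(uy)=0$ if $uy\notin\Sigma$. The coding $\pi$ is injective, so \eqref{eq:gn} shows that $g_\nu\circ\pi=g^{(R)}$ almost everywhere on $A$. By \eqref{eq:J}, the integral
\begin{equation}\label{eq:I}
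I_A(\mu):=\int_AS_{R_A}(\phi-\log g_\mu)\,d\mu=J(\mu)+s\mu(Y_A)
\end{equation}
is well defined in $[-\infty,\infty)$. It does not depend on $s$.

\begin{lemma}\label{lem:mono}
The quantity $I_A(\mu)-P\mu(Y_A)$ is non-positive, and non-increasing in $A$.
\end{lemma}

\begin{proof}
Let $\psi=\phi-\log g_\mu$ and $s>P$, and let $R_j$ be the $j$-th return time to $A$. By \eqref{eq:gn}, $\int_{[w]}e^{S_n\psi-sn}d\mu\le\omega(w)\mu(A)$ for each $w\in\W_n(A)$. The atoms of $\bigvee_{i<j}T_A^{-i}\xi$ are given by distinct words $w\in\W_n(A)$, where $n$ is the value of $R_j$ on the atom. Hence
\[
\int_A\exp(S_{R_j}\psi-sR_j)\,d\mu\le\Omega_A\mu(A).
\]
By the invariance of $\mu|_A$ and Jensen's inequality,
\[
jJ(\mu)=\int_A(S_{R_j}\psi-sR_j)\,d\mu\le\mu(A)\log\Omega_A.
\]
Letting $j\to\infty$ gives $J(\mu)\le0$. Letting $s$ decrease to $P$ in \eqref{eq:I} proves the first claim.

Now let $A\subset A'$. The function $S_{R_{A'}}\psi$ has integrable positive part on $A'$. Kac's formula for the first return map to $A'$ gives $I_A(\mu)=\int_{A'\cap Y_A}S_{R_{A'}}\psi\,d\mu$. The restriction $\mu'$ of $\mu$ to the invariant set $\Sigma\setminus Y_A$ satisfies $g_{\mu'}=g_\mu$ at $\mu'$-almost every point. So, by the first claim,
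\[
I_{A'}(\mu)=I_A(\mu)+I_{A'}(\mu')\le I_A(\mu)+P\mu(Y_{A'}\setminus Y_A).\qedhere
\]
\end{proof}

\begin{definition}\label{def:F}
The \emph{free energy} of an arbitrary finite invariant measure $\mu$ is
\[
F_\phi(\mu):=\lim_{A\uparrow\Sigma}\int_AS_{R_A}(\phi-\log g_\mu)\,d\mu\in[-\infty,\infty).
\]
\end{definition}

The limit exists by Lemma \ref{lem:mono}, and
\begin{equation}\label{eq:FI}
F_\phi(\mu)\le I_A(\mu)+P\mu(\Sigma\setminus Y_A)\le P|\mu|.
\end{equation}
The definition extends the earlier one. Indeed, suppose that $h(\mu)+\int\phi\,d\mu$ is defined. Since $h^*(\U)=0$, Proposition \ref{prop:comp} gives $I_A(\mu)\le h(\mu|_{Y_A})+\int_{Y_A}\phi\,d\mu$, with equality if $\phi^-\in L^1(\mu)$. If $\phi^-\notin L^1(\mu)$, the right hand side tends to $-\infty$. In both cases the limit is $h(\mu)+\int\phi\,d\mu$. It now follows from \eqref{eq:FI} that $P=P(\phi)$.

By Kac's formula, $F_{\phi+f}(\mu)=F_\phi(\mu)+\int f\,d\mu$ if $f$ is bounded and depends on finitely many coordinates; note that $\phi+f$ is again tempered of order $k$. Theorem \ref{thm:cms}(c) will show that $F_\phi$ does not depend on the choice of $k$.

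\begin{proposition}\label{prop:zero}
If $P\le0$, then $F_\phi$ is upper semi-continuous on $\M_{\le1}(\Sigma,\sigma)$ for convergence on cylinders.
\end{proposition}

\begin{proof}
Let $\mu_n\to\mu$, and fix $A$ and $s>0$. By \eqref{eq:FI} and \eqref{eq:I},
\begin{equation}\label{eq:FJ}
F_\phi(\mu_n)\le I_A(\mu_n)\le J(\mu_n)+s.
\end{equation}
Proposition \ref{prop:usc} gives $\limsup_nF_\phi(\mu_n)\le J(\mu)+s\le I_A(\mu)+s$. Let $s\to0$ and $A\uparrow\Sigma$.
\end{proof}

\begin{lemma}\label{lem:pen}
Let $\phi_j:=\phi-j1_{B_j}$. Then $P(\phi_j)$ decreases to $P_\infty(\phi)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
If $m_n\to0$ on cylinders then $m_n(B_j)\to0$, so $P(\phi_j)\ge P_\infty(\phi)$. Suppose that the limit $L$ of $P(\phi_j)$ is finite. Choose $m_j\in\M_c$ with $F_\phi(m_j)-jm_j(B_j)\ge L-1/j$. Since $F_\phi(m_j)\le P$, we have $m_j(B_j)\to0$. Thus $m_j\to0$ on cylinders, and $P_\infty(\phi)\ge L$.
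\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cms}]
Apply Proposition \ref{prop:zero} to $\phi_j-P(\phi_j)$. Since $\mu_n(B_j)\to\mu(B_j)$, the terms involving $1_{B_j}$ cancel, and
\[
\limsup_{n\to\infty}F_\phi(\mu_n)\le F_\phi(\mu)+(1-|\mu|)P(\phi_j).
\]
Part (a) follows from Lemma \ref{lem:pen}.

Denote the left and right hand sides in (c) by $Q(\mu)$ and $Q^*(\mu)$. For $f$ as in (c) we have $P_\infty(\phi)=P_\infty(\phi+f)\le P(\phi+f)$. Also, \eqref{eq:FI} applied to $\phi+f$ gives $F_\phi(\mu)+\int f\,d\mu\le|\mu|P(\phi+f)$. Hence $Q(\mu)\le Q^*(\mu)$.

For the converse, identify a measure with its values on cylinders. This embeds $\M_{\le1}(\Sigma,\sigma)$ in a countable product of real lines. The product is a metrisable locally convex space, whose continuous linear functionals are given by the functions $f$ in (c). Consider the function equal to $F_\phi$ on $\M_c$ and to $-\infty$ elsewhere. It is concave, bounded above and not identically $-\infty$, and its conjugate is $f\mapsto P(\phi+f)$. By the Fenchel--Moreau theorem \cite[Chapter I]{et}, its upper semi-continuous regularisation equals its biconjugate, which at $\mu$ is $Q^*(\mu)$.

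So if $Q^*(\mu)>-\infty$, there are $\mu_n\in\M_c$ converging on cylinders to $\mu$ with $F_\phi(\mu_n)\to Q^*(\mu)$. Part (a) then gives $Q^*(\mu)\le Q(\mu)$. This proves (c) and the first claim of (b).

If $\Sigma$ is transitive, each $\mu_n$ is carried by a transitive subshift of finite type on a finite alphabet. There every invariant measure is a weak$^*$ limit of ergodic measures whose entropies converge to its own (\cite[Theorem B]{ekw}, \cite[Theorem 8.7]{itv}). Since $\phi$ is continuous, a diagonal argument completes the proof.
\end{proof}

\begin{remark}\label{rem:vp}
If $\Sigma$ is transitive and $k=1$, then $\Delta_\infty(\phi,\U)=P_\infty(\phi)$. Indeed, $S_n\phi\le S_n\phi_j+j$ on $\Gamma_n(j,r)$. Lemma \ref{lem:loops}, applied to $\phi_j$ and $A=B_r$, therefore gives $\Delta(j)\le P(\phi_j)$. Hence $\Delta_\infty\le P_\infty$, and the reverse inequality is Theorem \ref{thm:main} with $\mu=0$. For $\phi=0$ the common value is $\delta_\infty$, by \cite[Theorem 1.4]{itv}.
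\end{remark}

\section{Counterexamples}

In this section we prove Theorem \ref{thm:ex}. Let $\Sigma$ be the renewal shift, with edges $j\to j+1$ and $j\to1$ for $j\in\N$. It is transitive and locally compact. Write $1^m$ for a string of $m$ ones, and $\delta$ for the Dirac measure at $(1,1,\dots)$. Let $\nu\in\M(\Sigma,\sigma)$ and $t=\nu([1])$. The partition $\{[1],\Sigma\setminus[1]\}$ generates the natural extension, so
\begin{equation}\label{eq:hb}
h(\nu)\le-t\log t-(1-t)\log(1-t)\le\log 2.
\end{equation}
Classifying each occurrence of $1$ by the last preceding symbol different from $1$, and by the distance to it, gives $\sum_{m\ge2}\sum_{i\ge1}\nu([m,1^i])\le t$. So for any positive integers $l_m$,
\begin{equation}\label{eq:ones}
\sum_{m\ge2}l_m\,\nu([m,1^{l_m}])\le\nu([1]).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(a) Let $\chi$ be the characteristic function of the union of the cylinders
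\[
[j,j+1,\dots,m,1^m],\qquad 2\le j\le m\le2j.
\]
Each $[j]$ contains finitely many of them, so $\chi$ is continuous. Each of them has the same $\nu$-measure as $[m,1^m]$, so \eqref{eq:ones} gives $\int\chi\,d\nu\le\nu([1])$. Together with \eqref{eq:hb}, this shows that $P_\infty(\chi)\le0$.

Let $\nu_m$ be the periodic measure of the word $(2,\dots,m,1^m)$. Then $\nu_m\to\delta/2$ on cylinders and $F_\chi(\nu_m)\to1/4$, while $F_\chi(\delta/2)=0$. So \eqref{eq:cms} fails.

Let $1\le q\le r$ be integers. For large $n$, the set $\Gamma_n(q,r)$ is the union of the cylinders $[j,\dots,j+n-1,1]$ with $q\le j\le r$. On each of them $\sup S_n\chi=n/2+O(1)$. All the numbers $Z_n(q,r)$ are finite, so $\Delta_\infty(\chi,\U)=1/2$. Both sides of \eqref{eq:main} thus equal $1/4$.

(b) The potential $\phi=\sum_{m\ge2}m^21_{[m,1^{m^2}]}$ is continuous. By \eqref{eq:hb} and \eqref{eq:ones}, $P(\phi)\le1+\log2$. The periodic measures of the words $(2,\dots,m,1^{m^2})$ converge weak$^*$ to $\delta$. Their free energies tend to $1$, whereas $F_\phi(\delta)=0$.

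For the last claim consider
\[
X=\{(x,y)\in\Sigma\times\{0,1\}^{\N_0}:y_i\le\chi(\sigma^ix)\text{ for all }i\ge0\}.
\]
This is a locally compact subshift over the countable alphabet $\N\times\{0,1\}$. An invariant measure projecting to $\nu$ has entropy at most $h(\nu)+\log2\int\chi\,d\nu$. Equality holds when the unconstrained bits are independent and fair. Hence $P(0)<\infty$ and $P_\infty(0)\le0$ on $X$. The corresponding lifts of $\nu_m$ converge to half the Dirac measure at a fixed point, and their entropies tend to $(\log2)/4>0$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Compactness and equilibrium states}

On a CMS of infinite entropy, limits on cylinders need not be countably additive \cite{iv}. A lower bound on the free energy rules this out. The next result extends \cite[Theorems 1.1 and 1.4(1)]{ve2}, which require a lower bound on $\int\phi\,d\mu_n$ or a condition implying one.

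\begin{theorem}\label{thm:eq}
Let $\phi$ be a tempered potential of order one and finite pressure on a CMS. Let $(\mu_n)_n$ in $\M(\Sigma,\sigma)$ satisfy $\liminf_nF_\phi(\mu_n)\ge c>-\infty$. Then a subsequence converges on cylinders to some $\mu\in\M_{\le1}(\Sigma,\sigma)$, and every such limit satisfies
\[
c\le|\mu|P(\phi)+(1-|\mu|)P_\infty(\phi).
\]
In particular, if $P_\infty(\phi)<P(\phi)$, then $F_\phi(\mu)=P(\phi)$ for some $\mu\in\M(\Sigma,\sigma)$.
\end{theorem}

\begin{proof}
We may assume $P(\phi)=0$. Take $A=B_q$ and $s=1$ in Section \ref{sec:cms}, and let $\nu_n=\pi_*(\mu_n|_A)$. By \eqref{eq:FJ} and \eqref{eq:Jb}, $K(\nu_n)\ge c-2$ for large $n$. Suppose that $E'\subset\xi$ has total weight at most $\epsilon<1$. Taking $f=\log(1/\epsilon)1_{\{z_0\in E'\}}$ in \eqref{eq:dv} gives
\[
\nu_n\{z_0\in E'\}\log(1/\epsilon)\le\Omega+2-c.
\]
So the laws of $z_0$ under the measures $\nu_n$ are tight. By invariance, for each $\eta>0$ there are finite sets $E_i\subset\xi$ with $\nu_n\{z_i\notin E_i\}\le\eta2^{-i}$ for all $n$ and $i$. The set of $x\in A$ with $\pi(x)_i\in E_i$ for all $i$ is compact. Hence $(\mu_n|_{B_q})_n$ is tight for each $q$.

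Prokhorov's theorem and a diagonal argument give a subsequence converging locally to a Borel measure, which is invariant by Section \ref{sec:conv}. The displayed bound follows from \eqref{eq:cms} and \eqref{eq:FI}. For the last claim take $c=P(\phi)$. The bound forces $|\mu|=1$, and then \eqref{eq:cms} gives $F_\phi(\mu)=P(\phi)$.
\end{proof}

\begin{remark}
The extension of $F_\phi$ is needed here. On the full shift let $\phi(x)=\log p_{x_0}$, where $p$ is a positive probability vector of infinite entropy. Then $P(\phi)=0$, $P_\infty(\phi)=-\infty$, and $P(t\phi)=\infty$ for $t<1$. The only maximiser of $F_\phi(\mu)=\int\log(p_{x_0}/g_\mu)\,d\mu$ among probability measures is the Bernoulli measure of $p$, for which $h(\mu)+\int\phi\,d\mu$ is not defined.
\end{remark}

\subsection{Suspension flows}

Let $\tau$ and $\phi$ be tempered potentials on a CMS with a periodic point, and suppose that $\inf\tau>0$. The invariant probability measures of the suspension semi-flow with roof $\tau$ correspond to the $\sigma$-invariant measures $m$ with $\int\tau\,dm=1$. The entropy of the flow is then $h(m)$. If $\phi$ is the integral along the fibres of a potential for the flow, its free energy is $F_\phi(m)$. Define $P^\tau(\phi)$ and $P^\tau_\infty(\phi)$ like $P(\phi)$ and $P_\infty(\phi)$, using these measures in place of probability measures.

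For flows of finite entropy and bounded potentials, the following inequality is \cite[Theorem 1.7]{ve2}. For further results under summable variations, see \cite{ijv}.

\begin{theorem}
Suppose that $P^\tau(\phi)<\infty$. Let $(m_n)_n$ be invariant measures with $\int\tau\,dm_n=1$ which converge on cylinders to $m$. If the free energies of these measures are defined, then
\[
\limsup_{n\to\infty}F_\phi(m_n)\le F_\phi(m)+\Big(1-\int\tau\,dm\Big)P^\tau_\infty(\phi).
\]
\end{theorem}

\begin{proof}
As in Lemma \ref{lem:pen}, $s_j:=P^\tau(\phi_j)$ decreases to $P^\tau_\infty(\phi)$. The potential $\phi_j-s_j\tau$ is tempered and has non-positive free energy on $\M_c$. The measures $(\inf\tau)m_n$ are sub-probabilities, and $\int\tau\,dm\le1$ by \eqref{eq:lsc}. Proposition \ref{prop:zero} therefore gives
\[
\limsup_{n\to\infty}F_\phi(m_n)-s_j\le F_\phi(m)-s_j\int\tau\,dm.
\]
Let $j\to\infty$.
\end{proof}

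\subsection{Homogeneous spaces}

Let $G$ be a connected Lie group with a left-invariant Riemannian metric, $\Lambda$ any discrete subgroup, and $a\in G$. Consider the map $T(x)=xa$ on $X=\Lambda\backslash G$, and let $V$ be the distance to a base point. Unlike \cite{elmv,ek,ekp}, we do not compute the constant at infinity, but we need no assumption on $G$, $\Lambda$ or $a$.

\begin{theorem}
There is an open cover $\U$ of $X$ with $h^*(\U)=0$ and $\Delta_\infty(0,\U)<\infty$. Hence every sequence in $\M(X,T)$ converging vaguely to $\mu$ satisfies
\[
\limsup_{n\to\infty}h_{\mu_n}(T)\le|\mu|h_{\mu/|\mu|}(T)+(1-|\mu|)\Delta_\infty(0,\U).
\]
\end{theorem}

\begin{proof}
Write $|g|$ for the distance from $g$ to the identity, and $D(\rho)=\{|g|<\rho\}$. Choose $L\ge1$ with $|a^{\mp1}ga^{\pm1}|\le L|g|$ for all $g$. Choose a ball $N$ about zero in the Lie algebra such that $\exp$ is injective on $N\cup\Ad(a^{-1})N$, and $\rho_0>0$ with $D(\rho_0)\subset\exp N$. Let $\iota(x)$ be the supremum of those $\rho\le\rho_0$ for which $g\mapsto xg$ is injective on $D(\rho)$. Then $\iota$ is positive and $1$-Lipschitz, and $\iota(xa^{\pm1})\ge\iota(x)/L$. Put $c=1/(8L^2)$ and
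\[
\U=\{xD(c\,\iota(x)):x\in X\}.
\]

Let $y,z\in\bigcap_{i\in\Z}T^{-i}U_i$ with $U_i\in\U$. Then $za^i=ya^ig_i$ with $|g_i|<3c\,\iota(ya^i)$. Since $|a^{-1}g_ia|<3cL^2\iota(ya^{i+1})<\iota(ya^{i+1})$, we have $g_{i+1}=a^{-1}g_ia$. Hence $z=y\exp v$, where $\Ad(a^{-i})v\in N$ for all $i\in\Z$.

The vectors with bounded $\Ad(a)$-orbit form a subspace $\mathfrak b$, on which the powers of $\Ad(a)$ are uniformly bounded. So the maps $v\mapsto T^i(y\exp v)=ya^i\exp(\Ad(a^{-i})v)$ are uniformly Lipschitz on $\mathfrak b\cap N$. The number of $d_n$-balls of radius $\rho$ needed to cover $\bigcap_iT^{-i}U_i$ is thus bounded in $n$, and $h^*(\U)=0$.

Finally, $xD(cL^{-2n}\iota(x))$ lies in a member of $\U^n$ for every $x$. The compact set $B_r$ is therefore covered by $O(L^{2n\dim G})$ members of $\U^n$. So $\Delta_\infty(0,\U)\le2\dim G\log L$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
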